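\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\proj}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\val}{\mathrm{val}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\frm}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PP}{\mathbf P}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
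\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}
\numberwithin{thm}{subsection}

\title{A law of large numbers in nonarchimedean Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Schubert calculus, nonarchimedean integral geometry, hook lengths, law of large numbers, $p$--adic random matrices}
\subjclass[2020]{14N15, 14G20, 53C65, 60B20, 60D05}

\begin{abstract}
Fix a finite extension $K$ of $\Q_p$. We count the solutions of a random Schubert problem that are defined over $K$. We first show that the volume of every Schubert variety in a Grassmannian $G(k,n)$ over $K$ is a product over the hook lengths of a Young diagram. We then let $n\to\infty$ and consider Schubert problems whose conditions have small codimension compared with $k$; conditions of codimension one are allowed for all $2\le k\le n/2$. We prove that the number of $K$--rational solutions is asymptotic, in mean and in probability, to an explicit product that grows exponentially with the number of conditions, and that these solutions equidistribute in the Grassmannian. For instance, with probability tending to one, the number of $k$--planes in $\Q_p^{2k}$ that meet $k^2$ random $k$--planes is $(1+o(1))\,(1+1/p)^{k^2}\prod_{i\ge2}(1-p^{-i})^{-1}$.
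\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Random Schubert problems}

Over the complex numbers, a Schubert problem has the same number of solutions for all sufficiently general flags. Over other local fields the number of rational solutions varies with the flags, and one asks how large it typically is. B\"urgisser and Lerario \cite{BL} began this study over the reals. For conditions of codimension one and fixed $k$, the asymptotics of the expected number of real solutions in $G(k,n)$ were found in \cite{BL,LM}. The account \cite{BBLM} reports that little is known for other conditions.

B\"urgisser, Kulkarni and Lerario \cite{BKL} carried this program over to nonarchimedean fields, building on \cite{KL}. Their integral geometry formula writes the expected number of solutions in terms of the volumes of the Schubert varieties and an average scaling factor. They computed the volumes for rectangular Young diagrams. They also considered the expected number $\eta_{k,n}(K)$ of $k$--planes in $K^n$ that meet $k(n-k)$ random $(n-k)$--planes, and proved that it tends to $1$ when $k,n$ are fixed and the residue field grows.

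This left open the volumes of the remaining Schubert varieties, and the basic question of how many solutions there are over a given field such as $\Q_2$. We settle the first problem completely. We answer the second one asymptotically for a large class of Schubert problems, and we determine not only the expectation but the typical number of solutions. To our knowledge, no concentration result was available in this setting.

\subsection{The volume of Schubert varieties}

In this paper $K$ is a nonarchimedean local field of characteristic zero. We write $R$ for its valuation ring, $\frm=\varpi R$ for the maximal ideal, $q=\#R/\frm$ and $\e=q^{-1}$. Let $G=G(k,n)$ be the Grassmannian of $k$--planes in $K^n$, and put $m:=n-k$ and $N:=km$. A Young diagram $\la$ inside the $k\times m$ rectangle and a complete flag $F$ define the Schubert variety
$$
\Omega_\la(F):=\{E\in G\mid \dim(E\cap F_{m+\alpha-\la_\alpha})\ge\alpha \text{ for } 1\le\alpha\le k\}
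$$
of codimension $|\la|$. Its volume $|\Omega_\la|$ in the sense of \cite{BKL} does not depend on $F$. Let $\la^\vee$ be the complement of $\la$ in the rectangle, rotated so as to be a Young diagram. A box $\square=(\alpha,j)$ of a diagram has a hook length $h(\square)$ and a content $c(\square):=j-\alpha$. For real $h>0$ we put
$$
f(h):=\frac{1-\e^{h+1}}{1-\e^{h}} .
$$
This function is decreasing and larger than one. For integers $h$ it equals $|\proj^h|/|\proj^{h-1}|$.

\begin{thm}[Hook formula]\label{thm:hook}
For every $\la$ we have
$$
|\Omega_\la|=\prod_{\square\in\la^\vee}f(h(\square)),\qquad
\frac{|\Omega_\la|}{|G|}=\prod_{\square\in\la}\frac{f(h(\square))}{f(k+c(\square))\,f(m-c(\square))}.
$$
\end{thm}

The proof is given in Section~\ref{se:exchange}. Rectangular $\la$ were treated in \cite[\S6.1]{BKL} by a different method. The formula is the counterpart of the classical one for the degree of a complex Schubert variety, in which $1/h$ takes the place of $f(h)$.

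\subsection{The number of rational solutions}

A \emph{Schubert problem} on $G$ is a list $\la^1,\ldots,\la^s$ of nonempty diagrams with $\sum_i|\la^i|=N$. Let $F^1,\ldots,F^s$ be independent uniformly random flags in $K^n$. For $\cU\subseteq G$ put
$$
Z(\cU):=\#\big(\cU\cap\Omega_{\la^1}(F^1)\cap\cdots\cap\Omega_{\la^s}(F^s)\big),\qquad Z:=Z(G).
$$
Thus $Z$ is the number of solutions defined over $K$. By duality we may assume $k\le m$.

\begin{defi}
A sequence of Schubert problems on Grassmannians $G(k,n)$, with $2\le k\le n/2$ and $n\to\infty$, is \emph{admissible} if
\begin{enumerate}
\item $|\la^i|\le (k+1)/3$ for all $i$, and
\item the number of $i$ with $|\la^i|\le k^{1/3}$ tends to infinity.
\end{enumerate}
\end{defi}

Here $k$ may be fixed or may grow at any rate. Both requirements hold if $|\la^i|\le k^{1/3}$ for all $i$. In particular they hold for problems of codimension one conditions with any $k\ge2$, and for all problems with diagrams of bounded size once $k$ exceeds a constant. We put
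\begin{equation}\label{eq:w}
w_\la(k):=\prod_{\square\in\la}\frac{f(h(\square))}{f(k+c(\square))},\qquad
\Theta:=|G|\,\prod_{i=1}^s w_{\la^i}(k).
\end{equation}
Our main result is the following.

\begin{thm}[Law of large numbers]\label{thm:main}
Fix $K$. Along every admissible sequence of Schubert problems,
$$
\frac{Z}{\Theta}\longrightarrow 1-\e\qquad\text{in } L^1 .
$$
More generally, if $\cU\subseteq G$ is a union of balls of radius $q^{-n}$, then uniformly in $\cU$,
$$
\E\,\Big|\frac{Z(\cU)}{\Theta}-(1-\e)\frac{|\cU|}{|G|}\Big|\longrightarrow0 .
$$
Moreover, $\Theta\ge (f(1)/f(2))^{s}$ and $s\ge 2m$.
\end{thm}

Some restriction on the diagrams is needed, since there are Schubert problems with no solutions at all. We do not claim that admissibility is the optimal one.

Put $\g_j:=\prod_{i=1}^j(1-\e^i)$ and $\g:=\lim_j\g_j>0$.

\begin{cor}\label{cor:simple}
Fix $K$. As $n\to\infty$, uniformly in $2\le k\le n/2$,
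$$
\eta_{k,n}(K)\sim\frac{1-\e}{\g_k}\left(\frac{(1+\e)(1-\e^k)}{1-\e^{k+1}}\right)^{k(n-k)} .
$$
The actual number of solutions divided by $\eta_{k,n}(K)$ tends to $1$ in probability. The average scaling factor $\alpha_K(k,n-k)$ of \cite[\S6.3]{BKL} tends to $1-\e$.
\end{cor}

\begin{example}
With probability tending to one, the number of lines in $\proj^n(K)$ that meet $2n-2$ random subspaces of codimension two is
$$
(1+o(1))\,\frac{q^2}{q^2-1}\left(\frac{(q+1)^2}{q^2+q+1}\right)^{2n-2}.
$$
Over the reals the expectation has order $n^{-1/2}(\pi^2/4)^n$, see \cite{BL}.
\end{example}

These results contrast with what was known in $p$--adic enumerative geometry. A dense uniformly random polynomial system has one rational solution on average \cite{KL,AL}. The formula of Ait El Manssour and Lerario \cite{AL} bounds the expected number of linear spaces on a random complete intersection, when this is an enumerative problem, by $\g^{-1}$ in all dimensions.

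\begin{remark}
The growth cannot be seen by counting modulo $\frm$. In Corollary~\ref{cor:simple}, the expected number of solutions of the reduced problem over $\F_q$ is
$$
q^N|G|\,(1-|G|^{-1})^N\le\g^{-1}\big(q(1-\g)\big)^N ,
$$
and $q(1-\g)<1+\e$ by Euler's pentagonal number theorem. So for large $k$, almost every rational solution shares its reduction with exponentially many others.
\end{remark}

\subsection{Method and related work}

In Section~\ref{se:vol} we describe the volume measure of a Schubert cell one row at a time, and we prove the hook formula by exchanging adjacent rows. This exchange is the rank one reduction behind the Gindikin--Karpelevich formula, see \cite{Cas}. A related link between hook formulas and characteristic classes of Schubert cells is studied in \cite{MNS}.

The clustering in the remark above is the main obstacle to concentration, because a few residue classes might carry most of the solutions. We rule this out by a sharp inequality for the volume of a Schubert variety inside a ball (Proposition~\ref{prop:density}). In Section~\ref{se:corr} we turn this inequality into a bound for the correlation of two $k$--planes in any relative position.

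In Section~\ref{se:mean} we compute the expectation. As in \cite{AL}, a Kac--Rice formula leads to a random determinant. Its rows are tensors of rank one, so the universality theorems for matrices with independent entries \cite{Map,Wood} do not apply, but we borrow from \cite{Map} the idea of exposing the last rows separately. Section~\ref{se:lln} completes the proof by a second moment argument. There we work with measures in which one or two solutions are planted, a device familiar from random constraint satisfaction \cite{ACO}.

\section{Preliminaries}

\subsection{Volumes and uniform matrices}

We use the volume of analytic submanifolds of $K^n$ and of $G$, and the change of variables formula, from \cite[\S3]{BKL}. \emph{Uniform} refers to the invariant probability measure, and a bar denotes reduction modulo $\frm$. For a subspace $E\subseteq K^n$ we put $E_R:=E\cap R^n$ and write $\bar E\subseteq\F_q^n$ for its reduction. For $E\in G$, let $P_E\in R^{n\times k}$ be a matrix whose columns form a basis of $E_R$. The tangent lattice of $G$ at $E$ is $\Hom(E_R,R^n/E_R)$. We have $|G|=\g_n/(\g_k\g_m)$, and $dE$ denotes the uniform measure on $G$.

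After any change of basis in $\GL_n(R)$, the column spans of $\binom IY$, $Y\in R^{m\times k}$, form a volume preserving chart of $G$. The map $\binom PQ\mapsto(P,QP^{-1})$ is an automorphism of $\GL_k(R)\times R^{m\times k}$ whose derivatives are invertible over $R$. So if $X\subseteq K^{n\times k}$ is a submanifold invariant under right multiplication by $\GL_k(K)$, and $\cY:=\{Y\mid\binom IY\in X\}$, then
\begin{equation}\label{eq:product}
X\cap\big(\GL_k(R)\times R^{m\times k}\big)\simeq\GL_k(R)\times(\cY\cap R^{m\times k})
\end{equation}
by a volume preserving map. Recall that $|\GL_k(R)|=\g_k$.

For uniform $y\in R^c$ and $e>-c$ we have $\E\|y\|^e=(1-\e^c)/(1-\e^{c+e})$. Multiplying the distances between successive rows and the span of the previous ones, we find that a uniform $D\times D$ matrix satisfies
$$
\E\,|\det|=\delta_D:=\frac{1-\e}{1-\e^{D+1}} .
$$
If only $D$ rows of a square matrix over $R$ are independent and uniform, and the others are fixed, then $\E\,|\det|\le\delta_D$.

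\subsection{The position vector}\label{se:position}

Let $k\le m$ and $E,E'\in G$. By \cite[\S4.2]{BKL} there is a basis $e_1,\ldots,e_k,\tilde e_1,\ldots,\tilde e_k,\ldots$ of $R^n$ such that the $e_p$ form a basis of $E_R$ and the $e'_p:=e_p+\varpi^{x_p}\tilde e_p$ form a basis of $E'_R$. The $x_p\in\N\cup\{\infty\}$ make up the \emph{position vector} $x$. For $u\ge1$ and $0\le r\le k$ we put
$$
r_u:=\#\{p\mid x_p\ge u\},\qquad \tau_r:=q^{-r(m-k+r)} .
$$
Note that $r_1=\dim(\bar E\cap\bar E')$.

\begin{lemma}\label{le:position}
The fraction of $m\times k$ matrices over $\F_q$ with an $r$--dimensional kernel is at most $\g^{-1}\tau_r$. For independent uniform $E,E'$, given values $r_1\ge\cdots\ge r_T$ occur with probability at most $\g^{-1-\nu}\prod_{u\le T}\tau_{r_u}$, where $\nu$ is the number of distinct values among them that lie in $\{1,\ldots,k-1\}$.
\end{lemma}

\begin{proof}
The space $\F_q^r$ has at most $\g^{-1}q^{r'(r-r')}$ subspaces of dimension $r'$. By a union bound, a uniform $(m-k+r)\times r$ matrix over $\F_q$ has an $r'$--dimensional kernel with probability at most $\g^{-1}\tau_{r'}$. The factor $\g^{-1}$ can be dropped if $r'\in\{0,r\}$. The case $r=k$ is the first assertion.

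Fix $E=K^k\times0$. Then $E'$ is spanned by a uniform matrix $\binom PQ$ conditioned to have rank $k$ modulo $\frm$, which is an event of probability at least $\g$. The $\varpi^{x_p}$ are the invariant factors of $Q$. If $\bar Q$ has an $r$--dimensional kernel, Gaussian elimination turns $Q$ into $I_{k-r}\oplus\varpi Q'$ with $Q'$ uniform of format $(m-k+r)\times r$, as in \cite{Evans}. Iterating gives the second assertion.
\end{proof}

\subsection{Schubert cells in terms of matrices}\label{se:cells}

Let $\la$ have $d$ boxes and column lengths $a_1\ge\cdots\ge a_m\ge0$. Put $a:=a_1$ and $b:=\la_1$. We call the positions
$$
n_j:=k+j-a_j\qquad(1\le j\le m)
$$
\emph{dependent}, and the other $k$ positions in $\{1,\ldots,n\}$ \emph{free}. Exactly $k-a_j$ free positions precede $n_j$. The free position number $k+1-\alpha$ is preceded by $\la_\alpha$ dependent ones. The boxes of $\la$ correspond to the pairs in which a dependent position precedes a free one, and the boxes of $\la^\vee$ to the pairs in the opposite order. In both cases the hook length is the difference of the two positions.

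Let $X_\la\subseteq K^{n\times k}$ be the set of matrices $A$ whose $i$th row $y_i$ lies in the span of $y_1,\ldots,y_{i-1}$ exactly when $i$ is dependent. It is invariant under $\GL_k(K)$ on the right and under invertible lower triangular matrices on the left. For $\Phi\in\GL_n(K)$, let $F_{n-i}$ be the kernel of the first $i$ rows of $\Phi$. Then $E$ lies in the open cell of $\Omega_\la(F)$ iff $\Phi P_E\in X_\la$. The rest of $\Omega_\la(F)$ has smaller dimension and does not contribute to the volume.

Let $\Delta(A)$ be the determinant of the matrix $A_{\rm fr}$ of free rows. For $(\alpha,j)\in\la$, let $\Delta_{(\alpha,j)}(A)$ be obtained from it by replacing the free row number $k+1-\alpha$ with $y_{n_j}$. Then $X_\la$ is given by $\Delta\ne0$ and $\Delta_\square=0$ for $\square\in\la$. Let $\xi^\circ_j$ be the linear relation between $y_{n_j}$ and the free rows that has coefficient $1$ at $n_j$. Let $u^\circ_\alpha$ be the column number $k+1-\alpha$ of $A_{\rm fr}^{-1}$. Differentiating Cramer's rule at a point of $X_\la$ gives
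\begin{equation}\label{eq:cramer}
d\Delta_{(\alpha,j)}(\dot A)=\Delta\cdot\xi_j^\circ\dot A\,u_\alpha^\circ .
\end{equation}

Now let $A\in X_\la$ have entries in $R$, and put $L_i:=Ry_1+\cdots+Ry_i$. For $j\le b$, let $U_j\subseteq K^k$ be the kernel of the first $n_j$ rows, and let $\Xi_j$ be the space of linear relations between these rows. The $U_j$ decrease and have dimension $a_j$. The $\Xi_j$ increase and have dimension $j$. Choose vectors such that $u_1,\ldots,u_{a_j}$ is a basis of $(U_j)_R$ and $\xi_1,\ldots,\xi_j$ is a basis of $(\Xi_j)_R$, for every $j$. By \eqref{eq:cramer}, the forms
$$
\xi_j\otimes u_\alpha\colon\dot A\mapsto\xi_j\dot A\,u_\alpha,\qquad(\alpha,j)\in\la,
$$
span the conormal space of $X_\la$. They are part of a basis of the dual of $R^{n\times k}$, so they form a basis of the conormal lattice.

The $n_j$th coordinate of $\xi_j$ generates the ideal $\{t\in R\mid ty_{n_j}\in L_{n_j-1}\}$. Hence $\xi_j^\circ\equiv t_j\xi_j$ modulo $\Xi_{j-1}$, with $|t_j|=[L_{n_j}:L_{n_j-1}]\ge1$. Moreover, $u^\circ_1,\ldots,u^\circ_{a_j}$ generate a lattice in $U_j$ that contains $(U_j)_R$. By triangularity we get
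\begin{equation}\label{eq:wedge}
\Big\|\bigwedge_{(\alpha,j)\in\la}\xi_j^\circ\otimes u_\alpha\Big\|=\prod_j[L_{n_j}:L_{n_j-1}]^{a_j},\qquad
\Big\|\bigwedge_{\square\in\la}d\Delta_\square\Big\|\ge|\Delta|^d .
\end{equation}

\section{Volumes of Schubert varieties}\label{se:vol}

In this section $k,m\ge1$ and $\la$ are arbitrary.

\subsection{The volume measure row by row}

Let $L\subseteq R^k$ be a submodule and $\hat L:=KL\cap R^k$ its saturation. A \emph{free step with exponent $e$} replaces $L$ with $L+Ry$, where $y$ is uniform in $R^k$ and carries the weight $\|y\bmod\hat L\|^e$. A \emph{dependent step with exponent $e$} does the same with $y$ uniform in $\hat L$ and the weight $[L+Ry:L]^e$. A sequence of steps defines a measure on the list of chosen vectors, and hence on the final module.

\begin{lemma}\label{le:rows}
The volume measure of $X_\la\cap R^{n\times k}$ is obtained from $L_0=0$ by a free step with exponent $0$ at each free position and a dependent step with exponent $a_j=k-\rk L_{n_j-1}$ at each position $n_j$.
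\end{lemma}

\begin{proof}
Let $\nu$ be the measure obtained from the same steps without weights. At a given point $A$, choose a complement $C_j$ of $\hat L_{n_j-1}$ in $R^k$. Let $C\subseteq R^{n\times k}$ be the sum of the $C_j$, with $C_j$ placed in row $n_j$. The projection along $C$ gives local coordinates on $X_\la$, in which $\nu$ is the Haar measure near $A$. The absolute Jacobian of this projection at $A$ is the absolute determinant of a basis of the conormal lattice restricted to $C$. The forms $\xi_j^\circ\otimes u_\alpha$ restrict to a basis of the dual of $C$. So by \eqref{eq:wedge} this Jacobian equals $\prod_j[L_{n_j}:L_{n_j-1}]^{-a_j}$.
\end{proof}

\subsection{Proof of the hook formula}\label{se:exchange}

\begin{lemma}[Exchange]\label{le:exchange}
Let $c:=k-\rk L\ge1$ and $c+e-e'>0$. Starting from $L$, perform a free step with exponent $e$ and then a dependent step with exponent $e'$. The resulting measure on modules is $f(c+e-e')$ times the one given by a dependent step with exponent $e'$ followed by a free step with exponent $e+1$.
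\end{lemma}

\begin{proof}
We use polar coordinates on a complement of $\hat L$. The two vectors are $y=l+tz$ and $y'=l'+t'z$, where $l,l'\in\hat L$, $t,t'\in R$, and $z$ runs through unit representatives of $\proj^{c-1}$. Their unweighted measure is $|t|^{c-1}dt\,dt'\,dz\,dl\,dl'$.

Next write $(t,t')=\sigma\cdot(\zeta,\zeta')$, where $(\zeta,\zeta')$ is a unit representative of $\omega\in\proj^1$. Then $dt\,dt'=|\sigma|\,d\sigma\,d\omega$. A matrix in $\GL_2(R)$ that sends $(\zeta,\zeta')$ to $(0,1)$ turns $(y,y')$ into $(l_0,\,l_1+\sigma z)$, with $l_0,l_1$ again independent and uniform in $\hat L$. It does not change $L':=L+Ry+Ry'$. Comparing indices in $\hat L\oplus Rz$ gives $[L':L+Ry]=[L+Rl_0:L]/|\zeta|$. So the weighted measure is
$$
|\zeta|^{c-1+e-e'}d\omega\ \cdot\ [L+Rl_0:L]^{e'}dl_0\ \cdot\ |\sigma|^{e+1}\,|\sigma|^{c-1}d\sigma\,dz\,dl_1 .
$$
The last two factors describe the two steps in the opposite order. Finally, for $h>0$,
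$$
\int_{\proj^1}|\zeta|^{h-1}d\omega=1+\int_\frm|\zeta|^{h-1}d\zeta=f(h).\qedhere
$$
\end{proof}

\begin{prop}\label{prop:gk}
Let $\theta<1$. The image of the measure $|\Delta|^{-\theta}\vol$ on $X_\la\cap R^{n\times k}$ under $A\mapsto L_n$ is $\prod_{\square\in\la^\vee}f(h(\square)-\theta)$ times the measure given by $k$ free steps, where the step number $k+1-\alpha$ has the exponent $m-\la_\alpha-\theta$.
\end{prop}

\begin{proof}
The factor $|\Delta|^{-\theta}$ gives every free step in Lemma~\ref{le:rows} the exponent $-\theta$. Move the dependent steps $j=1,\ldots,m$ to the front, one after the other. Suppose that step $j$ passes the free step number $k+1-\alpha$, whose original position is $i=k+1-\alpha+\la_\alpha$. Then $c=\alpha$, $e=j-1-\la_\alpha-\theta$ and $e'=a_j$. Hence $c+e-e'=n_j-i-\theta$, and $n_j-i$ is the corresponding hook length of $\la^\vee$. Dependent steps that start from $L=0$ do nothing and have mass one.
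\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
By \eqref{eq:product}, the part of $X_\la\cap R^{n\times k}$ where $L_n=R^k$ has volume $\g_k|\Omega_\la|$. Now apply Proposition~\ref{prop:gk} with $\theta=0$. The $k$ free steps produce $R^k$ with probability $\g_k$, and then all their weights are one. This proves the first formula.

In the following quotient the pairs of two dependent positions cancel:
$$
\frac{\prod_{\la^\vee}f(h)}{\prod_{\la}f(h)}=\prod_{j=1}^m\frac{\prod_{i<n_j}f(n_j-i)}{\prod_{i>n_j}f(i-n_j)}=\prod_{j=1}^m\frac{|\proj^{n_j-1}|}{|\proj^{n-n_j}|} .
$$
Divide this by the same identity for the empty diagram, where $n_j=k+j$. The $j$th factor becomes $\prod_{\alpha\le a_j}f(k+j-\alpha)^{-1}f(m-j+\alpha)^{-1}$, which gives the second formula.
\end{proof}

Taking total masses in Proposition~\ref{prop:gk}, we obtain
\begin{equation}\label{eq:mass}
\int_{X_\la\cap R^{n\times k}}|\Delta|^{-\theta}\,d\vol=\prod_{\square\in\la^\vee}f(h(\square)-\theta)\ \prod_{\alpha=1}^k\frac{1-\e^\alpha}{1-\e^{\alpha+m-\la_\alpha-\theta}} .
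\end{equation}
For $\theta=0$ the last product equals $|G|^{-1}\prod_{\square\in\la}f(m-c(\square))$. Together with Theorem~\ref{thm:hook} this identifies the number $w_\la(k)$ from \eqref{eq:w}:
$$
\vol(X_\la\cap R^{n\times k})=w_\la(k).
$$
By Lemma~\ref{le:rows} we have $w_\la(k)\ge1$. Let $\mu=\mu_\la$ be the volume measure on $X_\la\cap R^{n\times k}$, normalized to have mass one. Formula \eqref{eq:mass} with $\theta=1/2$ gives $\E_\mu|\Delta|^{-1/2}\le C^N$ for some $C=C(q)$. So by Jensen's inequality,
\begin{equation}\label{eq:valDelta}
\E_\mu\,\val\Delta=O(N).
\end{equation}

\subsection{The volume inside a ball}

For $t\ge1$, let
$$
p_t(A_0):=q^{tnk}\,\mu(A_0+\varpi^tR^{n\times k})
$$
be the density of $\mu$ at precision $t$. Since $X_\la$ is a cone of codimension $d$, we have $p_t(0)=q^{td}$. We show that no ball carries more volume than the ball around the vertex, and that a typical ball carries strictly less.

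\begin{prop}\label{prop:density}
We have $p_t\le q^{td}$ on $R^{n\times k}$. There is a constant $\kappa=\kappa(q)<1$ such that, whenever $0<a<k$,
$$
\int_{R^{n\times k}}p_t^2\le\kappa\,q^{td}.
$$
In this case we also have $w_\la(k)\ge f(1)/f(2)$.
\end{prop}

We first prove that rows drawn from $\mu$ are less likely to be independent than uniform rows.

\begin{lemma}\label{le:indep}
If $\Pi\in R^{k\times n}$ has rank $k$ modulo $\frm$, then $\mu\{A\mid\Pi A\in\GL_k(R)\}\le\g_k$.
\end{lemma}

\begin{proof}
Let $\mathcal M_i(L)$ be the total mass of the steps $i+1,\ldots,n$ of Lemma~\ref{le:rows}, started from $L$. If $L'\subseteq L$ have the same rank, then $\mathcal M_i(L')\ge\mathcal M_i(L)$. Indeed, the admissible later rows are the same, and each index that occurs is at least as large for $L'$ as for $L$.

Condition on $y_1,\ldots,y_{i-1}$ and put $L:=L_{i-1}$. If $i$ is free, then $y_i$ has a density $\rho$ on $\Lambda:=R^k$ proportional to $\mathcal M_i(L+Ry)$. If $i$ is dependent, it has a density $\rho$ on $\Lambda:=\hat L$ proportional to $[L+Ry:L]^{k-\rk L}\mathcal M_i(L+Ry)$. In both cases $\rho$ is invariant under translation by $L$. Since $L+R\varpi y$ has index at most $q$ in $L+Ry$, we also have
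$$
\rho(\varpi y)\ge q^{\rk\Lambda-k}\rho(y).
$$
So the mean value of $\rho$ on $L+\varpi\Lambda$ is at least $q^{\rk\Lambda-k}$. Let $\bar L$ be the image of $L$ in $\F_q^k$. The set $L+\varpi\Lambda$ has relative measure $q^{\dim\bar L-\rk\Lambda}$ in $\Lambda$. Hence $\bar y_i\in\bar L$ with probability at least $q^{\dim\bar L-k}$, and given this event $\bar y_i$ is uniform in $\bar L$. Therefore, for every subspace $S\subseteq\bar L$ and every $l\in\bar L$,
\begin{equation}\label{eq:dep}
\Prob(\bar y_i+l\in S\mid y_1,\ldots,y_{i-1})\ge q^{\dim S-k}.
\end{equation}

After row operations, the last nonzero entry in the $p$th row of $\bar\Pi$ is a $1$ in position $i_p$, with $i_1<\cdots<i_k$. Then the $p$th row of $\bar\Pi\bar A$ is $\bar y_{i_p}+l$, where both $l$ and the earlier rows of $\bar\Pi\bar A$ lie in $\bar L_{i_p-1}$ and are determined by $y_1,\ldots,y_{i_p-1}$. By \eqref{eq:dep}, the $k$ rows are independent with probability at most $\prod_{p=1}^k(1-q^{p-1-k})=\g_k$.
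\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Increasing $m$ appends rows that are uniform and independent under $\mu$, and this does not affect $p_t$. So we may assume that $A_0$ has rank $k$ modulo $\frm$. Choose $g\in\GL_n(R)$ with $gA_0=\binom I0$. Put $\cY:=\{Y\mid\binom IY\in gX_\la\}$, which is a manifold of dimension $N-d$. By \eqref{eq:product} and scaling,
\begin{align*}
\vol\big(X_\la\cap(A_0+\varpi^tR^{n\times k})\big)&=\e^{tk^2}\,\vol(\cY\cap\varpi^tR^{m\times k})\\
&=\e^{t(nk-d)}\,\vol(\varpi^{-t}\cY\cap R^{m\times k}).
\end{align*}
Every invertible matrix is a product of an element of $\GL_n(R)$ and a lower triangular matrix. Hence $\diag(I_k,\varpi^{-t}I_m)\,gX_\la=g'X_\la$ for some $g'\in\GL_n(R)$. Let $\Pi$ consist of the first $k$ rows of $g'$. By \eqref{eq:product} for $g'X_\la$, the last volume equals $\g_k^{-1}w_\la(k)\,\mu\{\Pi A\in\GL_k(R)\}$. By Lemma~\ref{le:indep} this is at most $w_\la(k)$, so $p_t(A_0)\le q^{td}$.

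Now let $0<a<k$. The first $r:=k-a$ positions are free. Let $\mathcal A$ be the set of matrices whose first $r$ rows are independent modulo $\frm$. Given such rows, $L_r$ is a direct summand of $R^k$. By Lemma~\ref{le:rows}, the later rows have uniform components in $L_r$, and their images in $R^k/L_r\simeq R^a$ follow the volume measure for the same $\la$ with $k$ replaced by $a$. Put $\varrho:=w_\la(a)/w_\la(k)$. Taking total masses gives $\mu(\mathcal A)\ge\g\varrho$. Applying the first part of the proof with $a$ in place of $k$ gives $p_t\le\varrho\,q^{td}$ on $\mathcal A$. By \eqref{eq:w},
$$
\varrho=\prod_{\square\in\la}\frac{f(k+c(\square))}{f(a+c(\square))} .
$$
All factors are at most one, and the box $(a,1)$ shows that $\varrho\le f(2)/f(1)<1$. At most $h$ boxes satisfy $a+c(\square)=h$, so $\varrho\ge\prod_{h\ge1}f(h)^{-h}>0$. Therefore
$$
\int p_t^2=\E_\mu\,p_t\le\big(1-\g\varrho(1-\varrho)\big)q^{td}\le\kappa\,q^{td}.
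$$
Finally, $w_\la(k)=w_\la(a)/\varrho\ge f(1)/f(2)$.
\end{proof}

\section{Correlations between two subspaces}\label{se:corr}

\subsection{The correlation function}

For $x\in\N^k$, let $\Lambda_x\subseteq R^{n\times k}$ consist of the matrices whose $p$th column is divisible by $\varpi^{x_p}$, for each $p$. Define
$$
p_x(A):=\frac{\mu_\la(A+\Lambda_x)}{\vol(\Lambda_x)},\qquad\phi_\la(x):=\int_{R^{n\times k}}p_x^2\ \ge1 .
$$
We associate the numbers $r_u$ with $x$ as in Section~\ref{se:position}, and we put
$$
\psi_d(r):=1+(q^d-1)\frac{q^r-1}{q^k-1}.
$$

\begin{prop}\label{prop:phi}
Let $0<d=|\la|<k$.
\begin{enumerate}
\item We have $\phi_\la(x)\le\prod_{u\ge1}\psi_d(r_u)$.
\item If $r_1=k$, then $\phi_\la(x)\le\kappa\prod_{u\ge1}\psi_d(r_u)$.
\item If $r_1\le k/2$ and $d<k/2$, then $\phi_\la(x)\le(1-q^{d-k/2})^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify the characters of $R^{n\times k}$ with the $n\times k$ matrices $\chi$ over $K/R$. By Parseval's identity, $\phi_\la(x)=\sum|\hat\mu(\chi)|^2$, where the sum is over those $\chi$ whose $p$th column is killed by $\varpi^{x_p}$ for each $p$. The function $\hat\mu$ is invariant under $\GL_k(R)$, so we may average this condition over the orbit of $\chi$.

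Let $z$ be a uniform unit vector in $R^k$, and put $\upsilon:=\min_p(x_p+\val z_p)$. Suppose that the annihilator of $\chi$ is $\frm^u$ with $u\ge1$. Then some row of $\chi$ is $\varpi^{-u}$ times a unit vector. So a uniform element of the orbit of $\chi$ occurs in the sum with probability at most $\Prob(\upsilon\ge u)$. It follows that
$$
\phi_\la(x)\le\E\,\phi_\la(\upsilon,\ldots,\upsilon).
$$
By Proposition~\ref{prop:density}, the right hand side is at most $\E\,q^{d\upsilon}$. If $r_1=k$, then $\upsilon\ge1$, and it is at most $\kappa\,\E\,q^{d\upsilon}$.

Define $\upsilon'$ like $\upsilon$, but with $z$ uniform in $R^k$, and put $H(x):=\E\,q^{d\upsilon'}$. The norm and the direction of $z$ are independent, so
$$
H(x)=H(0)\,\E\,q^{d\upsilon},\qquad H(0)=\frac{1-q^{-k}}{1-q^{d-k}} .
$$
Let $x^-$ be obtained by lowering all positive entries of $x$ by one. We have $\upsilon'\ge1$ with probability $q^{r_1-k}$. Given this event, $\upsilon'-1$ has the law of the variable $\upsilon'$ for $x^-$. Since $H(x^-)\ge H(0)$,
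$$
\frac{H(x)}{H(x^-)}=\frac{1-q^{r_1-k}}{H(x^-)}+q^{r_1-k+d}\le\frac{1-q^{r_1-k}}{H(0)}+q^{r_1-k+d}=\psi_d(r_1).
$$
For the last equality, note that both sides are affine in $q^{r_1}$ and agree for $r_1=0$ and $r_1=k$. Iterating proves (1) and (2). Assertion (3) follows from $\Prob(\upsilon\ge u)\le\Prob(\upsilon'\ge u)\le q^{-u(k-r_1)}$.
\end{proof}

\subsection{Summing over all positions}

From now on we fix an admissible sequence and put $d_i:=|\la^i|$. By passing to subsequences, we may and do assume that \emph{either $k$ is constant or $k\to\infty$}. We have $s\ge3N/(k+1)\ge2m$. Together with Proposition~\ref{prop:density}, this already proves the last assertion of Theorem~\ref{thm:main}. Put
$$
\Psi(r):=\prod_{i=1}^s\psi_{d_i}(r),\qquad\beta_r:=\tau_r\Psi(r).
$$
Then $\beta_r\ge\tau_r$ and $\beta_0=\beta_k=1$.

\begin{lemma}\label{le:beta}
We have $\sum_{r=1}^{k-1}(\beta_r-\tau_r)\to0$. If $k$ is constant, then $\beta_r\to0$ for $0<r<k$. If $k\to\infty$, then eventually $\sum_{k/4\le r<k}\beta_r\le q^{-m/4}$.
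\end{lemma}

\begin{proof}
Put $d_*:=(k+1)/3<k$. The number $\psi_d(r)$ is the $d$th moment of a random variable with values $1$ and $q$, so $\psi_d(r)^{1/d}$ increases with $d$. Hence $\Psi(r)\le\psi_{d_*}(r)^{N/d_*}$. As a function of a real variable $r$, $\psi_{d_*}(r)$ is a positive constant plus a positive multiple of $q^r$. So its logarithm is strictly convex. It takes the values $1$ and $q^{d_*}$ at $r=0$ and $r=k$.

If $k$ is constant, convexity gives $\psi_{d_*}(r)^{k/d_*}<q^r$ for $0<r<k$. Therefore $\beta_r\le q^{k^2}\big(q^{-r}\psi_{d_*}(r)^{k/d_*}\big)^m\to0$.

Let $k\to\infty$. We have $N/d_*\le3m$ and $\psi_{d_*}(r)\le1+q^{d_*+r-k}$. With $\theta_k:=3q^{1/3-k/15}/\ln q$, this gives
$$
\log_q\psi_{d_*}(r)^{N/d_*}\le m\theta_k\qquad(r\le3k/5).
$$
For $r=k-c\ge3k/5$, convexity then gives $\log_q\Psi(r)\le N-\frac52cm+m\theta_k$. Since $r(m-k+r)=(k-c)(m-c)\ge N-2cm$, we get $\beta_r\le q^{-cm/2+m\theta_k}$. For $k/4\le r\le3k/5$ we have $\beta_r\le q^{-km/16+m\theta_k}$. These two bounds prove the last assertion.

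For $r<k/4$ we have $\beta_r-\tau_r\le\tau_r(q^{m\theta_k}-1)$. If $m\le2k$, then $m\theta_k\to0$ and $\sum_{r\ge1}\tau_r\le\sum_{r\ge1} q^{-r^2}<1$. If $m>2k$, then $\sum_{r\ge1}\tau_r\le2q^{-m/2}$. In both cases the sum over $1\le r<k/4$ tends to zero.
\end{proof}

We fix the precision
$$
T:=2n^5+1 .
$$
In what follows, the entries of position vectors that exceed $T$ are replaced by $T$.

\begin{prop}\label{prop:second}
With $x$ the position vector of $(E,E')$, we have
$$
\iint\prod_{i=1}^s\phi_{\la^i}(x)\,dE\,dE'\longrightarrow1 .
$$
\end{prop}

\begin{proof}
For $t=(t_1,\ldots,t_{k-1})$ put $\Sigma(t):=\g^{-1}\prod_r\big(1+\g^{-1}t_r/(1-t_r)\big)$. We have $\tau_r\le q^{-r^2}$. So by Lemma~\ref{le:beta}, $\Sigma(\beta)$ is bounded and $\Sigma(\beta)-\Sigma(\tau)\to0$.

We integrate the nonnegative function $\prod_i\phi_{\la^i}(x)-1$, and we sum over the multiplicities with which the values $1,\ldots,k-1$ occur among the $r_u$. By Lemma~\ref{le:position} and Proposition~\ref{prop:phi}(1), the pairs with $r_1<k$ contribute at most
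$$
\sum\g^{-1-\nu}\Big(\prod_u\beta_{r_u}-\prod_u\tau_{r_u}\Big)\le\Sigma(\beta)-\Sigma(\tau).
$$
Now let $1\le t\le T$. By Proposition~\ref{prop:phi}(2) and $\beta_k=1$, the pairs with $r_1=\cdots=r_t=k>r_{t+1}$ contribute at most $\kappa^s\Sigma(\beta)$. Since $s\ge2m\ge n$, we have $T\kappa^s\to0$.
\end{proof}

\section{The expected number of solutions}\label{se:mean}

\subsection{A Kac--Rice formula}

Let $\Phi=(\Phi_1,\ldots,\Phi_s)$ consist of independent uniform matrices in $R^{n\times n}$. Almost surely they are invertible and define flags as in Section~\ref{se:cells}. These flags are independent and uniform, because their law is invariant under $\GL_n(R)$. By Kleiman's theorem \cite{Kle}, almost surely all solutions lie in the open cells. So the solutions are the $E\in G$ with $A_i:=\Phi_iP_E\in X_{\la^i}$ for all $i$.

For $E\in G$ we define the \emph{planted} law $\PP_E$. Under it the $\Phi_i$ are independent, $A_i$ has the law $\mu_{\la^i}$, and the restriction $B_i$ of $\Phi_i$ to a complement of $E_R$ is uniform and independent of $A_i$. This does not depend on the choice of bases. It is invariant under $\Phi_i\mapsto\Phi_ig$ for all $g\in\GL_n(R)$ with $gE=E$. We write $\E_E$ for the expectation.

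Let $E$ be a solution, and fix $i$. Section~\ref{se:cells}, applied to $A_i$, gives subspaces $U_j$, which we now view inside $E$, vectors $u_\alpha\in E_R$, and linear forms $v_j:=\xi_j\Phi_i$ on $R^n/E_R$. We write $U^i$ for the largest subspace $U_1$. The \emph{rows of the $i$th condition} are the linear forms
$$
\Hom(E_R,R^n/E_R)\to R,\qquad M\mapsto v_j(Mu_\alpha),\qquad(\alpha,j)\in\la^i .
$$
The rows of all conditions form an $N\times N$ matrix $J=J(E,\Phi)$, and $|\det J|\le1$ does not depend on the choices. Under $\PP_E$, the flag $(U_j)$ is uniform, and the $v_j$ are uniform and independent of each other and of $A_i$.

\begin{prop}\label{prop:KR}
For every measurable function $g\ge0$,
$$
\E\sum_{E\text{ solution}}g(E,\Phi)=\Theta\int_G\E_E\big[\,|\det J|\,g(E,\Phi)\big]\,dE .
$$
\end{prop}

\begin{proof}
Work in a chart $\binom IY$. There the pairs $(E,\Phi)$ with $E$ a solution are parameterized by $Y$, the $A_i\in X_{\la^i}\cap R^{n\times k}$ and the $B_i\in R^{n\times m}$, through $\Phi_i=(A_i-B_iY\ \ B_i)$. The absolute Jacobian of the map $(Y,A,B)\mapsto\Phi$ is the absolute determinant of the map that sends $\dot Y$ to the classes of the $B_i\dot Y$ modulo the tangent lattices of the $X_{\la^i}$. This is $|\det J|$. Now apply the change of variables formula, and normalize the measures on $G$ and on the $X_{\la^i}\cap R^{n\times k}$.
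\end{proof}

\subsection{The kernel of most rows}

Fix an integer $\ell$. By admissibility, for large $n$ we can choose a set $I$ of $\ell$ conditions with $d_i\le k^{1/3}$. Put $D:=\sum_{i\in I}d_i\ge\ell$. The error terms $o(1)$ below refer to $n\to\infty$ with $\ell$ fixed.

Let $\cK\subseteq\Hom(E_R,R^n/E_R)$ be the kernel of the $N-D$ rows of the conditions outside $I$. Let $\bar\cK\subseteq\Hom(\bar E,\F_q^n/\bar E)$ be the kernel of their reductions. Then $\dim\bar\cK\ge D$. If equality holds, then $\cK$ has rank $D$ and reduction $\bar\cK$, and
$$
|\det J|=|\det J_I|,
$$
where $J_I$ is the $D\times D$ matrix obtained by restricting the remaining rows to $\cK$.

\begin{defi}
We call $\cK$ \emph{regular} if $\dim\bar\cK=D$ and the following holds.
\begin{enumerate}
\item If $k$ is constant: the evaluation map $\bar E\otimes\bar\cK\to\F_q^n/\bar E$ is injective.
\item If $k\to\infty$: every nonzero element of $\bar\cK$ has rank at least $3k/4$.
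\end{enumerate}
\end{defi}

\begin{lemma}\label{le:regular}
Under $\PP_E$, the kernel $\cK$ is regular with probability at least $1-q^{-\ell}-o(1)$.
\end{lemma}

\begin{proof}
Let $M_1,\ldots,M_h\in\Hom(\bar E,\F_q^n/\bar E)$, and put
$$
\cN:=\{(z_1,\ldots,z_h)\in\bar E^h\mid M_1z_1+\cdots+M_hz_h=0\},\qquad r:=\dim\cN .
$$
The rows of a condition with $d$ boxes kill all the $M_\nu$ iff each $\bar v_j$ vanishes on $M_1\bar U_j+\cdots+M_h\bar U_j$. This has probability
\begin{equation}\label{eq:kill}
q^{-hd}\ \E\prod_{j\le b}\#(\cN\cap\bar U_j^h).
\end{equation}
Suppose that the first projection is injective on $\cN$, with image $\cN_1$. Then the product is at most the number of tuples in $\prod_j\bar U_j$ with all entries in $\cN_1$. There are $q^d-1$ nonzero tuples in $\prod_j\bar U_j$, and a uniform element of $\GL(\bar E)$ moves a given nonzero vector into $\cN_1$ with probability $(q^r-1)/(q^k-1)$. So \eqref{eq:kill} is at most $q^{-hd}\psi_d(r)$. Consequently,
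\begin{equation}\label{eq:inK}
\PP_E(M_1,\ldots,M_h\in\bar\cK)\le q^{-h(N-D)}\,\Psi(r).
\end{equation}

Take $h=1$. By Lemmas~\ref{le:position} and~\ref{le:beta}, the expected number of nonzero elements of $\bar\cK$ is at most
$$
q^D\Big(1+\g^{-1}\sum_{r=1}^{k-1}(\beta_r-\tau_r)\Big)=q^D(1+o(1)).
$$
There are always at least $q^D-1$ such elements, and at least $q^{D+1}-1$ if $\dim\bar\cK>D$. So the latter event has probability at most $q^{-D}+o(1)$.

Suppose that $k\to\infty$. The expected number of nonzero elements of $\bar\cK$ of rank less than $3k/4$ is at most $\g^{-1}q^{D-m/4}$. This tends to zero, since $D\le\ell k^{1/3}$.

Suppose that $k$ is constant, so that $D$ is bounded. If the evaluation map is not injective, choose a minimal subspace of $\bar\cK$ for which it is not injective, with basis $M_1,\ldots,M_h$. Then $h\le k$ and $\cN\ne0$. By minimality, every nontrivial linear combination of the $h$ projections is injective on $\cN$. In particular $1\le r\le k$, and \eqref{eq:inK} applies. There are boundedly many choices of $h$ and $\cN$, and each $\cN$ arises from at most $q^{m(hk-r)}$ tuples. If $r<k$, the expected number of these tuples in $\bar\cK^h$ is at most $q^{hD}\beta_r\to0$.

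If $r=k$, then $h\ge2$, and $\cN$ consists of the tuples $(z,g_2z,\ldots,g_hz)$ for certain linear maps $g_\nu$. The map $g_2$ is not a scalar, because $g_2-t$ is injective for all $t\in\F_q$. Since $0<a<k$, the subspace $\bar U_1$ fails to be invariant under $g_2$ with positive probability. So \eqref{eq:kill} is at most $\vartheta q^{-(h-1)d}$, with $\vartheta<1$ depending only on $k$ and $q$. The expected number of tuples is then at most $q^{(h-1)D}\vartheta^{s-\ell}\to0$.
\end{proof}

\begin{lemma}\label{le:generic}
Let $k\to\infty$, and fix a regular $\cK$. Let $E_R=E_0\oplus E_1$ with $\rk E_1\le k/8$, and let $S\subseteq\F_q^n/\bar E$ be a subspace of dimension at most $k/2$. Let $\bar U\subseteq\bar E$ have dimension $a\le k^{1/3}$ and satisfy $\bar U\cap\bar E_1=0$. If $g\in\GL(E_0)$ is uniform and acts trivially on $E_1$, then the evaluation map
$$
g\bar U\otimes\bar\cK\to(\F_q^n/\bar E)/S
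$$
is injective with probability $1-o(1)$, uniformly in the data.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_a$ be a basis of $\bar U$. The $\bar E_0$--components of the $gu_\alpha$ form a uniform linearly independent tuple. Replacing them by independent uniform vectors changes upper bounds for probabilities by a factor of at most $\g^{-1}$. A nonzero $M\in\bar\cK$ induces a map $\bar E_0\to(\F_q^n/\bar E)/S$ of rank at least $3k/4-k/8-k/2=k/8$. So a given nonzero tuple $(M_\alpha)\in\bar\cK^a$ satisfies $\sum_\alpha M_\alpha gu_\alpha\in S$ with probability at most $\g^{-1}q^{-k/8}$. The number of tuples is $q^{aD}\le q^{\ell k^{2/3}}$.
\end{proof}

\subsection{The average scaling factor}

\begin{prop}\label{prop:mean}
We have $\E_E|\det J|\to1-\e$. Hence, uniformly for measurable $\cU\subseteq G$,
$$
\E\,Z(\cU)=\Theta\,\big((1-\e)|\cU|/|G|+o(1)\big).
$$
\end{prop}

\begin{proof}
Suppose that $\cK$ is regular. The evaluation maps $\bar U^i\otimes\bar\cK\to\F_q^n/\bar E$, $i\in I$, are then injective with probability $1-o(1)$. For constant $k$ this is part of regularity. For $k\to\infty$ it is Lemma~\ref{le:generic} with $E_1=0$ and $S=0$. Given these injectivities, $J_I$ is a uniform matrix, since the forms $v_j$ of the conditions in $I$ are independent and uniform. By Lemma~\ref{le:regular}, $\E_E|\det J|$ differs from $\delta_D$ by at most $q^{-\ell}+o(1)$. Since $D\ge\ell$ and $\ell$ is arbitrary, the first assertion follows. The second one follows from Proposition~\ref{prop:KR}.
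\end{proof}

\section{The law of large numbers}\label{se:lln}

\subsection{Reduction to finite precision}

Let $\cU$ be a union of balls of radius $q^{-n}$. Let $\tilde Z(\cU)$ be the conditional expectation of $Z(\cU)$ given $\Phi$ modulo $\frm^T$.

\begin{lemma}\label{le:hensel}
We have $\E\,|Z(\cU)-\tilde Z(\cU)|=o(\Theta)$, uniformly in $\cU$.
\end{lemma}

\begin{proof}
Cover $G$ by the disjoint balls of radius $\e$, and fix a chart for each. In a chart, the solutions are the zeros of the $N$ polynomials $\Delta_\square(\Phi_i\binom IY)$ at which no $\Delta(A_i)$ vanishes. Call a solution \emph{stable} if the Jacobian determinant of this system and all the $\Delta(A_i)$ have valuation at most $n^5$.

Suppose that $\Phi$ is changed by a multiple of $\varpi^T$. By Hensel's lemma, each stable solution is congruent modulo $\frm^{n^5+1}$ to a unique zero of the new system, and this zero is again a stable solution. The relation is symmetric. So the number of stable solutions in $\cU$ depends only on $\Phi$ modulo $\frm^T$. It therefore suffices to show that the expected number of unstable solutions is $o(\Theta)$.

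By \eqref{eq:wedge}, the Jacobian determinant has absolute value at least $|\det J|\prod_i|\Delta(A_i)|^{d_i}$. By \eqref{eq:valDelta}, the sum $\sum_id_i\val\Delta(A_i)$ has mean $O(N^2)=O(n^4)$ under $\PP_E$. So it exceeds $n^5/2$ with probability $O(1/n)$. If it does not and $E$ is unstable, then $|\det J|\le q^{-n^5/2}$. Proposition~\ref{prop:KR} now gives the claim.
\end{proof}

\subsection{Pairs of solutions}

For $E,E'\in G$ and each $i$, we define a measure on pairs $(\Phi_i,\Phi_i')$ by
$$
Q_i:=q^{Tn^2}\,\mathbf 1\{\Phi_i\equiv\Phi_i'\bmod\frm^T\}\ \PP_E(d\Phi_i)\,\PP_{E'}(d\Phi_i').
$$
It is invariant under $(\Phi_i,\Phi_i')\mapsto(\Phi_ig,\Phi_i'g)$ for all $g\in\GL_n(R)$ that preserve $E$ and $E'$. Put $\cQ:=dE\,dE'\prod_iQ_i$. Primed objects refer to $(E',\Phi')$; for instance $J':=J(E',\Phi')$. Applying Proposition~\ref{prop:KR} to each residue class of $\Phi$ modulo $\frm^T$, we obtain
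\begin{equation}\label{eq:secondmoment}
\E\,\tilde Z(\cU)^2=\Theta^2\int_{E,E'\in\cU}|\det J|\,|\det J'|\,d\cQ .
\end{equation}

Let $p^i_T$ be the function $p_T$ for $\la^i$. Modulo $\frm^T$, the law of $\Phi_i$ under $\PP_E$ has the density $p_T^i(\Phi_iP_E)$. So the $\Phi_i$--marginal of $Q_i$ is $p^i_T(\Phi_iP_{E'})\,\PP_E(d\Phi_i)$. In the basis of Section~\ref{se:position}, the $p$th column of $\Phi_iP_{E'}$ is $\Phi_ie_p+\varpi^{x_p}\Phi_i\tilde e_p$. Under $\PP_E$, given $A_i$, the matrix $\Phi_iP_{E'}$ is thus uniform on $A_i+\Lambda_x$ modulo $\frm^T$. It follows that $Q_i$ has total mass $\phi_{\la^i}(x)$. We also introduce the random measure
$$
\pi_\Phi(dE):=\prod_ip^i_T(\Phi_iP_E)\,dE,\qquad W:=\pi_\Phi(G).
$$
For uniform $\Phi$ we have $\E\,W=1$, and $\E\,W^2$ is the total mass of $\cQ$. Proposition~\ref{prop:second} has two consequences.
\begin{enumerate}
\item[(a)] The $(E,E')$--marginal of $\cQ$ has a density that is at least $1$ and has integral $1+o(1)$. So it is within $o(1)$ of $dE\,dE'$ in total variation.
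\item[(b)] The $(E,\Phi)$--marginal of $\cQ$ is $W\,dE\,\PP_E(d\Phi)$. Its $L^1$--distance from $dE\,\PP_E(d\Phi)$ is $\E\big[W|W-1|\big]=o(1)$.
\end{enumerate}

It remains to decouple the two determinants. The proof of the next result is postponed to Section~\ref{se:decouple}.

\begin{prop}\label{prop:decouple}
Uniformly for measurable functions $0\le\chi\le1$ of $(E,E',|\det J'|)$,
$$
\int\chi\,|\det J|\,d\cQ\le(1-\e)\int\chi\,d\cQ+o(1).
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\omega:=|\cU|/|G|$. We apply Proposition~\ref{prop:decouple} to \eqref{eq:secondmoment} twice, the second time with $E$ and $E'$ exchanged. Together with (a) this gives
$$
\E\,\big(\tilde Z(\cU)/\Theta\big)^2\le(1-\e)^2\omega^2+o(1).
$$
By Proposition~\ref{prop:mean}, $\tilde Z(\cU)/\Theta$ has mean $(1-\e)\omega+o(1)$. So its variance tends to zero, and Lemma~\ref{le:hensel} finishes the proof.
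\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
For a single box we have $w_\la(k)=f(1)/f(k)$. Moreover $|G|\sim\g_k^{-1}$ as $m\to\infty$. So the first two assertions follow from Theorem~\ref{thm:main}. By \cite[\S6.3]{BKL},
$$
\eta_{k,n}(K)=\alpha_K(k,m)\,|G|\,\Big(\frac{f(1)}{f(k)f(m)}\Big)^N=\alpha_K(k,m)\,\Theta\,f(m)^{-N}.
$$
Since $f(m)^N\to1$, the last assertion follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decouple}}\label{se:decouple}

The idea is to rerandomize the forms $v_j$ by transvections that do not change $J'$. We keep $\ell$, $I$, $D$ and $\cK$ from Section~\ref{se:mean}. By (b) and Lemma~\ref{le:regular}, the set where $\cK$ is not regular has $\cQ$--mass at most $q^{-\ell}+o(1)$. By (a) and Lemma~\ref{le:position}, we may discard a set of pairs $(E,E')$ of mass $o(1)$ and assume the following.
\begin{itemize}
\item If $k$ is constant, then $r_1=0$. We put $E'':=E'$.
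\item If $k\to\infty$, then $r_1\le k/8$. We let $E''\subseteq E'$ be spanned by $\lceil k/4\rceil$ of the vectors $e'_p$ with $x_p=0$.
\end{itemize}
For $i\in I$ put $S_i:=(E+E''+U'^{\,i})_R$. We call $i$ \emph{fresh} if $\cK$ is regular and
\begin{enumerate}
\item[(F1)] the restrictions to $E''_R$ of the forms $v_1,\ldots,v_b$ of the $i$th condition are independent modulo $\frm$;
\item[(F2)] the evaluation map $\bar U^i\otimes\bar\cK\to\F_q^n/\bar S_i$ is injective.
\end{enumerate}
Let $\varphi$ be the number of fresh conditions.

\medskip\noindent\emph{Step 1: rerandomization.}
Consider the maps $1+h$, where $h\colon R^n\to E''_R$ is linear and vanishes on $(E+E'')_R$. They form a compact abelian subgroup of $\GL_n(R)$ that preserves $E$ and $E'$, and hence $Q_i$. Its action on $(\Phi_i,\Phi_i')$ does not change $S_i$. So $\cQ$ is preserved if, independently for each $i\in I$, we multiply $\Phi_i$ and $\Phi'_i$ by $1+h$, where $h$ is uniform among the maps that vanish on $S_i$.

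Such a map fixes $U'^{\,i}$ pointwise and acts trivially on $K^n/E'$. So $|\det J'|$ does not change, and neither does $\chi$. The map also fixes $E$ pointwise, so it keeps the $u_\alpha$ and replaces $v_j$ by $v_j+v_j\circ h$. The kernel $\cK$ does not involve the conditions in $I$. Under (F1), the forms $v_j\circ h$ are independent and uniform on $R^n/S_i$. If (F2) holds as well, then the rows of $J_I$ that belong to $i$ become independent and uniform. Thus
\begin{equation}\label{eq:fresh}
\int\chi\,|\det J|\,d\cQ\le\int\chi\,\delta_\varphi\,d\cQ+o(1).
\end{equation}
We have $\delta_\varphi\le1$, and $\delta_\varphi\to1-\e$ as $\varphi\to\infty$. So it suffices to find $c>0$, independent of $\ell$, such that
\begin{equation}\label{eq:many}
\lim_{\ell\to\infty}\ \limsup_{n\to\infty}\ \cQ\{\varphi<c\,\ell\}=0 .
\end{equation}

\medskip\noindent\emph{Step 2: the case $k\to\infty$.}
Fix $E,E'$ and $i\in I$. Let $x'$ be obtained from $x$ by replacing $0$ with $1$ at the indices used for $E''$. Both $x$ and $x'$ have at most $k/2$ nonzero entries for large $k$. So $\phi_{\la^i}(x)$ and $\phi_{\la^i}(x')$ are $1+o(1)$ by Proposition~\ref{prop:phi}(3).

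Consider the data consisting of $A_i$ and the reduction of $\Phi_i|_{E''_R}$. Under $\PP_E$, given these data, $\Phi_iP_{E'}$ is uniform on a coset of $\Lambda_{x'}$ modulo $\frm^T$. Hence the law of the data under $Q_i$ has the density $p_{x'}(\Phi_iP_{E'})$ with respect to their law under $\PP_E$. Under $\PP_E$, the matrix $\Phi_iP_{E'}$ has the density $p_x$ modulo $\frm^T$. So the $L^1$--distance between the two laws is
$$
\int p_x\,|p_{x'}-1|\le\sqrt{\phi_{\la^i}(x)\big(\phi_{\la^i}(x')-1\big)}=o(1).
$$
Let $E_0$ be generated by the $e_p$ with $x_p=0$, and $E_1$ by the other $e_p$. Under $\PP_E$, the $v_j|_{E''_R}$ are independent and uniform, $U^i$ is uniform, and $a,b\le k^{1/3}$. So (F1) and $\bar U^i\cap\bar E_1=0$ hold outside a set of mass $o(1)$. By the bound above, the same is true under $Q_i$.

In the basis of Section~\ref{se:position}, replace $\tilde e_p$ by $e'_p$ whenever $x_p=0$. The basis vectors outside $E_0$ then generate a complement of $E_0$ that contains $E_1$ and $E'_R$. Let $\GL(E_0)$ act trivially on this complement. This action preserves $E$ and fixes $E'$ pointwise. So it preserves $Q_i$ and $S_i$, and it moves $U^i$ to $g^{-1}U^i$. Moreover, $S_i/E_R$ has rank at most $\lceil k/4\rceil+a\le k/2$. Given $(E,E')$, the measure $\cQ$ is a product over the conditions, so we may hold a regular $\cK$ fixed. By Lemma~\ref{le:generic}, (F2) holds outside a set of mass $o(1)$. Hence $\varphi=\ell$ outside a set of $\cQ$--mass $q^{-\ell}+o(1)$, which proves \eqref{eq:many}.

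\medskip\noindent\emph{Step 3: the case of constant $k$.}
Here $S_i=E_R\oplus E'_R$. For regular $\cK$, let $H\subseteq\F_q^n$ be the preimage of the image of the evaluation map on $\bar E\otimes\bar\cK$. It has dimension $k+kD$ and depends only on $(E,\Phi)$. If $\bar E'\cap H=0$, then (F2) holds for all $i\in I$. Put
$$
\eta(\Phi):=\max_{0\ne z\in\F_q^n}\pi_\Phi\{E'\mid z\in\bar E'\}.
$$
Two subspaces whose reductions contain the same $z\ne0$ have $r_1>0$. Hence $\E\,\eta^2\le\cQ\{r_1>0\}=o(1)$. The $(E,\Phi,E')$--marginal of $\cQ$ is $dE\,\PP_E(d\Phi)\,\pi_\Phi(dE')$. So the set where $\cK$ is regular and $\bar E'\cap H\ne0$ has mass at most
$$
q^{k+kD}\,\E[W\eta]\le q^{k+kD}\sqrt{\E\,W^2\ \E\,\eta^2}=o(1).
$$

It remains to treat (F1). Since $r_1=0$, each $Q_i$ is a probability measure. Under it, $A_i$ and $A_i':=\Phi_i'P_{E'}$ are independent with law $\mu_{\la^i}$, and $v_j|_{E'_R}\equiv\xi_jA_i'$ modulo $\frm$, where the $\xi_j$ belong to $A_i$. Thus (F1) is an open condition on $(A_i,A_i')$ that involves only their first $k+b$ rows.

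This condition can be satisfied. Let the free rows of both matrices be the standard basis of $R^k$, and let the dependent rows of $A_i$ be zero. For $j\le b$, let the row $n_j$ of $A'_i$ be the $j$th standard basis vector, and let the other dependent rows be zero. This is allowed, because $j+a_j\le d_i+1\le k$. Then we may take $\xi_jA'_i$ to be the $j$th standard basis vector.

Only finitely many diagrams occur. So (F1) has probability at least $2c$, for a constant $c>0$ that depends only on $k$ and $q$. Given $(E,E')$, these events are independent for $i\in I$. By Chebyshev's inequality, at least $c\,\ell$ of them occur outside a set of mass $O(1/\ell)$. This proves \eqref{eq:many}, and the proposition follows from \eqref{eq:fresh}. \qed

\end{document}
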